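\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HW}{\mathit{HW}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dtimes}{\otimes^{\mathrm{L}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
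\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{On the Construction Problem for Hodge--Witt Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over any perfect field of characteristic $p>0$ and in every dimension, we determine exactly which asymmetries the Hodge--Witt numbers of a smooth projective variety can have. All of them occur on Mazur--Ogus varieties. The Hodge--Witt and Hodge numbers can at the same time be prescribed modulo any integer, subject only to the known linear relations. We also classify the Hodge--Witt numbers in any one total degree other than the middle one.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$. In this paper a \emph{variety} is smooth, projective and geometrically connected. Building on the theory of the de Rham--Witt complex due to Illusie \cite{Il} and Illusie--Raynaud \cite{IR}, Ekedahl \cite{Ek3} attached to a variety $X/k$ its \emph{Hodge--Witt numbers} $h_W^{i,j}(X)$. These are integers, possibly negative, which serve as a substitute for the Hodge numbers $h^{i,j}(X)$. We record both families in the polynomials
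\[
\HW_X=\sum h_W^{i,j}(X)\,x^iy^j,\qquad H_X=\sum h^{i,j}(X)\,x^iy^j .
\]
For $P=\sum a_{ij}x^iy^j$ put $\overline P(x,y)=P(y,x)$. We call $P$ \emph{symmetric} if $P=\overline P$, \emph{$n$-self-dual} if $a_{ij}=a_{n-i,n-j}$ for all $i,j\in\Z$, and \emph{balanced} if $\sum_{i+j=d}(i-j)a_{ij}=0$ for every $d$. By work of Ekedahl and Crew, recalled in Section~\ref{sec:invariants}, the pair $(P,Q)=(\HW_X,H_X)$ of an $n$-dimensional variety satisfies:
\begin{enumerate}
\item[(R1)] $P$ and $Q$ are $n$-self-dual and have constant term $1$;
\item[(R2)] $P$ is balanced;
\item[(R3)] $P(x,-1)=Q(x,-1)$.
\end{enumerate}

These relations force $h_W^{i,j}=h_W^{j,i}$ if $i+j\leqslant 2$ or $n\leqslant 3$. Li and Yang \cite{LY} showed that symmetry fails in the first remaining case. By approximating $B\alpha_p$, they found a fourfold with
\begin{equation}\label{LYrow}
(h_W^{0,3},h_W^{1,2},h_W^{2,1},h_W^{3,0})=(1,-2,1,0).
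\end{equation}
This leaves the questions of which asymmetries are possible, and of whether some other relation takes the place of symmetry. Our first theorem answers both.

\begin{theorem}[Section~\ref{sec:diamonds}]\label{thm:diamond}
Let $n,N\geqslant 1$, and let $P,Q\in\Z[x,y]$ satisfy {\rm(R1)--(R3)}. There is an $n$-dimensional variety $X$ over $k$ such that $\HW_X-P$ and $H_X-Q$ are both symmetric and divisible by $N$.

If $P=Q$, then $X$ can be chosen Mazur--Ogus, that is, with torsion-free crystalline cohomology and with Hodge--de Rham spectral sequence degenerating at $E_1$.
\end{theorem}

Note that the differences $h_W^{i,j}-h_W^{j,i}$ are prescribed exactly, in all degrees at once.

\begin{corollary}\label{cor:main}
Fix $k$ and $n\geqslant 1$.
\begin{enumerate}
\item The polynomials $\HW_X-\overline{\HW_X}$ of $n$-dimensional varieties over $k$ are precisely the polynomials
\[
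(x-y)^3(1-xy)\,S,\qquad S\in\Z[x,y]\text{ symmetric and $(n-4)$-self-dual}.
\]
Each of them comes from a Mazur--Ogus variety.
\item Every polynomial relation or congruence satisfied by the Hodge--Witt and Hodge numbers of all $n$-dimensional varieties over $k$ is a consequence of {\rm(R1)--(R3)}.
\end{enumerate}
\end{corollary}

The fourfold of Li--Yang has $S=-1$. Our second theorem extends their result in another way, by listing all possible values of the Hodge--Witt numbers in a given total degree $d$. Put $e_d=(xy)^{d/2}$ for even $d$, and $e_d=(xy)^{(d-1)/2}(x+y)$ for odd $d$.

\begin{theorem}[Section~\ref{sec:rows}]\label{thm:row}
Let $0<d<n$. A polynomial is the degree $d$ part of $\HW_X$ for some $n$-dimensional variety $X$ over $k$ if and only if it equals
\[
g\,e_d+(x-y)^2\,t,
\]
where $t\in\N[x,y]$ is zero or homogeneous of degree $d-2$, and $g\in\N$, with $g\geqslant 1$ if $d$ is even.
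\end{theorem}

By duality this covers all degrees $d\neq n$. For instance, in every dimension $n\geqslant4$ the possible values of $(h_W^{0,3},h_W^{1,2},h_W^{2,1},h_W^{3,0})$ are exactly
\[
(u,\;g-2u+v,\;g+u-2v,\;v),\qquad g,u,v\in\N,
\]
and \eqref{LYrow} is the case $(g,u,v)=(0,1,0)$. We do not determine the set of all polynomials $\HW_X$, a problem which contains the geography of surfaces. Remark~\ref{rem:limits} shows that the modulus in Theorem~\ref{thm:diamond} cannot be dropped, and that Theorem~\ref{thm:row} does not extend as stated to the middle degree or to several degrees at once.

Hodge numbers were prescribed modulo $N$ by Paulsen--Schreieder \cite{PS} over $\mathbb{C}$, and by van Dobben de Bruyn--Paulsen \cite{DP} in characteristic $p$. The congruence $H_X\equiv Q$, taken alone, is the theorem of \cite{DP}, and the last two steps in our proof of Theorem~\ref{thm:diamond} adapt arguments of \cite{PS}. Theorem~\ref{thm:row} is an analogue of Schreieder's theorem on Hodge numbers of a given weight \cite{Sc}. From that paper we also take the use of a group acting on a product to select K\"unneth components.

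We use two sources of asymmetry. The first is classifying stacks, following Serre \cite{Se}, Antieau--Bhatt--Mathew \cite{ABM} and \cite{LY}. The second is due to Petrov \cite{Pe}: if a group of order prime to $p$ acts on an abelian variety, then $\HH^0(\Omega^1)$ and $\HH^1(\OO)$ need not be dual representations. He used this to construct rigid-analytic varieties violating Hodge symmetry, and proved the analogue of (R2) for rigid varieties with good reduction. The quotients he forms have Mazur--Ogus reduction, so his construction already yields some asymmetric Hodge--Witt numbers. The new point, in both settings, is to produce a prescribed asymmetry in a prescribed bidegree while changing nothing in lower total degree.

Section~\ref{sec:invariants} reviews the numerical invariants. In Section~\ref{sec:stacks} we show that the leading effect of a Hodge equivalence on Hodge--Witt numbers is unchanged by taking products. This replaces a K\"unneth formula, which these numbers do not satisfy. Section~\ref{sec:BG} constructs classifying stacks whose lowest domino is one-dimensional and lies in any given position. Section~\ref{sec:MO} constructs the Mazur--Ogus building blocks. The theorems are proved in Section~\ref{sec:proofs}.

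\subsection*{Notation and conventions}
Our invariants are unchanged by extension of the perfect ground field. We therefore construct all varieties and stacks over $\F_p$, and we compute their cohomology after base change to $\overline{\F}_p$. From now on $k=\overline{\F}_p$ and $W=W(k)$.

We have $0\in\N$. The homogeneous part of degree $d$ of a series $P$ is denoted by $P_d$. A class in $\HH^j(\Omega^i)$ has \emph{type} $(i,j)$ and \emph{total degree} $i+j$. If $p\nmid\ell$ and $\mu_\ell$ acts, a class has \emph{weight} $w\in\Z/\ell$ if pullback by each $\zeta\in\mu_\ell(k)$ multiplies it by $\zeta^w$.

\section{Numerical invariants of $\RR$-complexes}\label{sec:invariants}

\subsection{Coherent complexes}
Let $\RR$ be the Cartier--Dieudonn\'e--Raynaud ring, generated over $W$ by $F$, $V$ and $\dd$, and let $\RR_1=\RR/(V\RR+\dd V\RR)$. By a \emph{coherent complex} we mean a complex $K$ of graded left $\RR$-modules which vanishes in negative gradings and whose cohomology modules are coherent in the sense of \cite[I.3.8]{IR}. Its \emph{Hodge cohomology} of type $(i,j)$ is $\HH^j(\RR_1\dtimes_\RR K)^i$.

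We recall the following from \cite{IR,Ek3}; see \cite[Section~2]{LY} for an exposition. With $L=\HH^j(K)$, the \emph{domino numbers} are
\begin{equation}\label{domino}
T^{i,j}=\dim_k L^i\Big/\Bigl(VL^i+\bigcap_{r\geqslant0}\ker(\dd V^r\colon L^i\to L^{i+1})\Bigr).
\end{equation}
The module $L^i$ is $V$-adically separated, and it is finitely generated over $W$ if $T^{i,j}=T^{i-1,j}=0$. The \emph{slope number} $m^{i,j}\in\N$ is $\sum(1-\lambda)+\sum\lambda'$, where $\lambda$ and $\lambda'$ run with multiplicity through the slopes of $F$ on $\HH^j(K)^i[1/p]$ and on $\HH^{j+1}(K)^{i-1}[1/p]$. Finally,
\[
h_W^{i,j}=m^{i,j}+T^{i,j}-2T^{i-1,j+1}+T^{i-2,j+2}.
\]

The vanishing in the next lemma is proved in \cite[Section~2]{LY}. We give an argument because we also need the injectivity.

\begin{lemma}\label{lem:connectivity}
Let $K$ be a coherent complex whose Hodge cohomology vanishes in total degrees $<d$. Then $\HH^j(K)^i=0$ for $i+j<d$, and $V$ is injective on $\HH^j(K)^i$ for $i+j=d$.
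\end{lemma}

\begin{proof}
By the resolution of $\RR_1$ in \cite[I.3.2]{IR}, the complex $(\RR_1\dtimes_\RR K)^i$ is the totalization of
\[
K^{i-1}\xrightarrow{(F,\,-F\dd)}K^{i-1}\oplus K^i\xrightarrow{\dd V+V}K^i .
\]
Hence there is an exact triangle $\Cone(F|K^{i-1})\to\Cone(V|K^i)\to(\RR_1\dtimes_\RR K)^i$. We use induction on $i$, starting from $K^{-1}=0$. If $\HH^j(K)^{i-1}=0$ for $j\leqslant d-i$, then the two outer terms have no cohomology in degrees $<d-i$, so neither does the middle one. Thus $V$ is injective on $\HH^{d-i}(K)^i$ and surjective on $\HH^j(K)^i$ for $j<d-i$. The latter groups are $V$-adically separated, so they vanish.
\end{proof}

\begin{corollary}\label{cor:invariance}
Let $K\to K'$ be a map of coherent complexes which, on Hodge cohomology, is bijective in total degrees $<d$ and injective in total degree $d$. Then $K$ and $K'$ have the same $m^{i,j}$, $T^{i,j}$ and $h_W^{i,j}$ for $i+j<d$.
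\end{corollary}

\begin{proof}
By Lemma~\ref{lem:connectivity} applied to the cone, $\HH^j(K)^i\to\HH^j(K')^i$ is bijective for $i+j<d$ and injective for $i+j=d$. For $i+j<d$ this identifies the slopes, and also the kernels appearing in \eqref{domino}.
\end{proof}

\subsection{Varieties}\label{sec:varieties}
Let $X$ be an $n$-dimensional variety. Taking $K=R\Gamma(X,W\Omega^\bullet)$, we set
\[
M_X=\sum m^{i,j}x^iy^j,\qquad T_X=\sum T^{i,j+2}x^iy^j,\qquad\text{so that}\qquad \HW_X=M_X+(x-y)^2T_X .
\]
We use the following known results.
\begin{enumerate}
\item $M_X$ is symmetric and $n$-self-dual, and the coefficients of $(M_X)_d$ add up to the Betti number $b_d$. Moreover $T_X$ is an $(n-2)$-self-dual polynomial. See \cite[VI.3]{Ek3} and \cite[IV.3.5.1]{Ek1}.
\item Crew's formula says that $\HW_X(x,-1)=H_X(x,-1)$ \cite[Theorem~4]{Cr}. Together with (1) and Serre duality this gives (R1)--(R3).
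\item Ekedahl's inequality says that $h_W^{i,j}\leqslant h^{i,j}$. The variety $X$ is Mazur--Ogus if and only if $\HW_X=H_X$ \cite[IV.1.2, IV.3.3]{Ek3}.
\item Blowing up a smooth centre $Z$ of codimension $c$ adds $(xy+\dots+(xy)^{c-1})\HW_Z$ to $\HW_X$, and similarly for $H_X$ \cite[Chapitre~IV]{Gr}.
\end{enumerate}
Curves, abelian varieties and smooth complete intersections are Mazur--Ogus (see \cite{De} for the last). The property passes to products and projective bundles. It also passes to free quotients by finite \'etale group schemes of order prime to $p$, because the cohomology of the quotient is then the invariant direct summand.

\begin{lemma}\label{lem:balanced}
Every balanced homogeneous $P\in\Z[x,y]$ can be written as $S+(x-y)^2t$, with $S$ symmetric and $t\in\N[x,y]$ zero or homogeneous of degree $\deg P-2$.
\end{lemma}

\begin{proof}
Both $P-\overline P$ and $(x\partial_x-y\partial_y)(P-\overline P)$ vanish on the line $x=y$. So $P-\overline P=(x-y)^2U$ with $U\in\Z[x,y]$ and $\overline U=-U$. Let $t$ be the sum of the terms of $U$ with positive coefficient. Then $U=t-\overline t$, and $P-(x-y)^2t$ is symmetric.
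\end{proof}

\section{Hodge equivalences of smooth stacks}\label{sec:stacks}

All stacks below have the form $Y\times BG$ or $Y\times BG\times B\G_m$, with $Y$ a variety and $G$ a finite group scheme. Such a stack $\cX$ is smooth and has finite-dimensional Hodge cohomology in each type. We compute cohomology on its smooth site. By \cite[Section~4]{LY}, the complex $R\Gamma(\cX,W\Omega^\bullet)$ is coherent, its Hodge cohomology is $\HH^j(\cX,\Omega^i)$, and the latter satisfies the K\"unneth formula. So $H_\cX$ and $\HW_\cX$ are defined as formal series.

\begin{definition}
Following \cite{ABM}, a map $f\colon\cY\to\cY_0$ is a \emph{Hodge $d$-equivalence} if $f^*$ is bijective on Hodge cohomology in total degrees $<d$ and injective in total degree $d$. By Corollary~\ref{cor:invariance}, the series $H_\cY-H_{\cY_0}$ and $\HW_\cY-\HW_{\cY_0}$ then have no terms of degree $<d$. We call their degree $d$ parts the \emph{symbols} $\sigma_H(f)$ and $\sigma_W(f)$.
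\end{definition}

\begin{proposition}\label{prop:product}
If $f\colon\cY\to\cY_0$ is a Hodge $d$-equivalence, then so is $\mathrm{id}\times f\colon\cX\times\cY\to\cX\times\cY_0$, and the two maps have the same symbols.
\end{proposition}

\begin{proof}
A $k$-point of $\cX$ gives a decomposition
\[
R\Gamma(\cX\times\cY,W\Omega^\bullet)=R\Gamma(\cY,W\Omega^\bullet)\oplus K(\cY),
\]
functorial in $\cY$. The Hodge cohomology of $K(\cY)$ is that of $\cY$ tensored with the positive degree part of the Hodge cohomology of $\cX$. Hence $K(\cY_0)\to K(\cY)$ is bijective on Hodge cohomology in total degrees $\leqslant d$ and injective in total degree $d+1$. By Corollary~\ref{cor:invariance} these summands contribute to neither symbol.
\end{proof}

We need the usual weak Lefschetz theorem for divisors of high degree.

\begin{lemma}\label{lem:lefschetz}
Let $Y$ be a variety of dimension $n+1\geqslant 2$ and let $L$ be a very ample line bundle on $Y$. For all large $e$ there is a smooth $X\in|L^e|$ over $\F_p$ such that $X\to Y$ is a Hodge $n$-equivalence. In particular $X$ is geometrically connected.
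\end{lemma}

\begin{proof}
A smooth member exists for all large $e$ by \cite{Po}. By Serre vanishing and duality we may assume that $\HH^j(Y,\Omega_Y^i(-wX))=0$ for all $i$, all $j\leqslant n$ and all $w\geqslant1$. Induction on $i$, using the twists of
\[
0\to\Omega_X^{i-1}(-X)\to\Omega_Y^i|_X\to\Omega_X^i\to0,
\]
gives $\HH^j(X,\Omega^i_X(-wX))=0$ for $i+j<n$ and $w\geqslant1$. The kernel of $\Omega^i_Y\to\Omega^i_X$ is an extension of $\Omega_X^{i-1}(-X)$ by $\Omega_Y^i(-X)$, so its $\HH^j$ vanishes for $i+j\leqslant n$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $\cY=Y\times BG\times B\G_m$ and $n\geqslant1$. There is an $n$-dimensional variety $X$ with a Hodge $n$-equivalence $X\to\cY$. In particular $\HW_\cY$ is a balanced power series.
\end{proposition}

\begin{proof}
When $Y$ is a point this is the theorem of Antieau--Bhatt--Mathew \cite[proof of Theorem~1.2]{ABM}, in the form recorded in \cite[Section~4]{LY}. In general, multiply by $Y$ and apply Lemma~\ref{lem:lefschetz} repeatedly.
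\end{proof}

\begin{example}\label{ex:BGm}
The map $Y\times\PP^s\to Y\times B\G_m$ is a Hodge $2s$-equivalence. If $Y$ is Mazur--Ogus, it follows that $\HW_{Y\times B\G_m}=H_{Y\times B\G_m}=H_Y/(1-xy)$.
\end{example}

\begin{example}\label{ex:CY}
For $d\geqslant1$ fix a smooth hypersurface $Z_d\subset\PP^{d+1}$ of degree $d+2$ over $\F_p$. One can use the Fermat equation if $p\nmid d+2$, and $v_0^{d+2}+\sum_{s=0}^{d}v_sv_{s+1}^{d+1}$ otherwise. By \cite{De}, $H_{Z_d}$ is symmetric, and it is the sum of $x^d+y^d$ and of terms $x^iy^j$ with $|i-j|<d$. The vanishing needed in the proof of Lemma~\ref{lem:lefschetz} holds on projective space in every degree, so $Z_d\to\PP^{d+1}$ is a Hodge $d$-equivalence. Its two symbols are equal and symmetric, and $y^d$ occurs in them with coefficient $1$.
\end{example}

\section{Classifying stacks with a prescribed lowest domino}\label{sec:BG}

\begin{notation}
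In this section $r>d\geqslant1$ are integers, $q=p^r$ and $\ell=q-1$. Let $\Lambda\subset\G_a$ be the \'etale group scheme defined over $\F_p$ by $z^q=z$, so that $\Lambda(k)=\F_q$. Let $\Lambda^\vee$ be its Cartier dual. The group scheme $\mu_\ell$ acts on $\alpha_p$ and $\Lambda$ by scaling, and on $\Lambda^\vee$ by the transposed maps.
\end{notation}

\begin{lemma}\label{lem:weights}
Let $U$ be one of $\alpha_p$, $\Lambda$, $\Lambda^\vee$. The Hodge cohomology of $BU$ has no nonzero class of weight $0$ in total degrees $1,\dots,r-1$. In total degree $1$ it has the following basis.
\begin{enumerate}
\item For $\alpha_p$: a class $\alpha$ of type $(0,1)$ and weight $1$, and a class $s$ of type $(1,0)$ and weight $p$.
\item For $\Lambda$: one class of type $(0,1)$ in each of the weights $1,p,\dots,p^{r-1}$.
\item For $\Lambda^\vee$: one class of type $(1,0)$ in each of the weights $1,p,\dots,p^{r-1}$.
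\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Propositions~4.10 and~4.12]{ABM}, the Hodge cohomology of $B\alpha_p$ has as a basis the monomials in $\alpha$, $s$, $\dd\alpha$ and $\beta$ in which $\alpha$ and $s$ occur at most once. Here $\alpha$ is the coordinate $z$ on $\alpha_p$, the form $s$ sends the torsor $z^p=f$ to $\dd f$, and $\beta\in\HH^2(\OO)$ is the Witt vector cocycle. So the four generators have weights $1,p,1,p$.

The Hodge cohomology of $B\Lambda$ is the group cohomology $\HH^*(\F_q,k)$. It is generated by $\mathrm{Hom}(\F_q,\F_p)\otimes k$ and its Bocksteins. Over $k$ we have $\Lambda^\vee\cong\mu_p^r$, so by \cite[Section~4.1]{ABM} the Hodge cohomology of $B\Lambda^\vee$ is generated in types $(1,0)$ and $(1,1)$. Each of these two parts is the character group $\F_q$ tensored over $\F_p$ with $k$. All these spaces have weights $1,p,\dots,p^{r-1}$.

In each case, therefore, every weight in total degree $e\geqslant1$ is a nonempty sum of at most $e$ powers of $p$. Reduce the exponents modulo $r$, and repeatedly replace $p$ equal terms by a single term. This does not change the sum modulo $\ell$. If $e<r$, it ends with a positive integer with at most $r$ digits in base $p$ and with digit sum less than $r$. Such an integer is smaller than $\ell$.
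\end{proof}

\begin{construction}\label{con:G}
Let $U_1,\dots,U_d$ each be one of $\alpha_p$, $\Lambda$, $\Lambda^\vee$. Let $\Gamma$ be the kernel of the product map $\mu_\ell^d\to\mu_\ell$. It acts factorwise on $U=\prod U_\nu$, and we put $G=U\rtimes\Gamma$.

The Hodge cohomology of $BG$ is the $\Gamma$-invariant part of that of $BU$. It is spanned by the products of $d$ classes, one from each $BU_\nu$, which all have the same weight. By Lemma~\ref{lem:weights}, in a nonzero such product of total degree $\leqslant d$, either all factors have degree $0$ or all have degree $1$. Hence $BG\to\Spec\F_p$ is a Hodge $d$-equivalence. We denote its symbols by $\sigma_H(G)$ and $\sigma_W(G)$.
\end{construction}

\begin{theorem}\label{thm:blocks}
In Construction~\ref{con:G} the following hold.
\begin{enumerate}
\item If $U=(\Lambda^\vee)^i\times\Lambda^j$ with $i+j=d$, then $\sigma_H(G)=r\,x^iy^j$ and $\sigma_W(G)=0$.
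\item If $U=\alpha_p^2\times(\Lambda^\vee)^a\times\Lambda^b$ with $a+b=d-2$, then
\[
\sigma_H(G)=x^ay^b(x^2+y^2),\qquad \sigma_W(G)=x^ay^b(x-y)^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The values of $\sigma_H$ follow from Lemma~\ref{lem:weights}. In (1) the common weight is any of $1,p,\dots,p^{r-1}$, and in (2) it is $1$ or $p$.

The Frobenius endomorphism of $G$ kills the identity component $G^0$, so that of $BG$ factors through $B(G/G^0)$. The groups $\HH^j(B(G/G^0),W\Omega^i)$ are torsion for $i+j>0$. On the other hand Frobenius acts on $\HH^j(BG,W\Omega^i)$ by $p^iF$, which is injective after inverting $p$. So $\HH^j(BG,W\Omega^i)$ is torsion for $i+j>0$, and
\[
\sigma_W(G)=(x-y)^2t,\qquad t=\sum_{i+j=d}T^{i,j}(BG)\,x^iy^{j-2}.
\]
Apply Ekedahl's inequality to a $(d+1)$-dimensional variety approximating $BG\times B\G_m$. By Proposition~\ref{prop:product} and Example~\ref{ex:BGm}, it gives $(x-y)^2t\leqslant\sigma_H(G)$ coefficientwise. Suppose $t\neq0$, and let $a'\leqslant a''$ be the least and the greatest exponent of $x$ in $t$. The corresponding coefficients of $t$ reappear in $(x-y)^2t$ at the exponents $a'$ and $a''+2$. In (1) this is impossible. In (2) it forces $t=x^ay^b$. It remains to prove that $t\neq0$ in (2).

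\emph{Step 1: a class on $B\alpha_p^2$.} Let $\cB=B(\alpha_p^2\rtimes\mu_\ell)$, where $\zeta$ acts by $(\zeta,\zeta^{-1})$. For $j=0,1,2,3$ the space $\HH^j(B\alpha_p,\OO)$ is a line of weight $0,1,p,p+1$ respectively. These weights are distinct modulo $\ell$, since $r\geqslant3$. Hence
\[
\HH^1(\cB,\OO)=\HH^3(\cB,\OO)=0,\qquad \HH^2(\cB,\OO)=k\cdot\alpha'\alpha'',
\]
where $\alpha'$ and $\alpha''$ are the classes $\alpha$ of the two factors. By the vanishing of $\HH^3$, the class $\alpha'\alpha''$ lifts successively to every $\HH^2(\cB,W_m\OO)$, and so to a class $\Theta\in\HH^2(\cB,W\OO)$. The Frobenius of $\cB$ factors through $B\mu_\ell$, which has no higher cohomology. Thus $F\Theta=0$, and $p\Theta=VF\Theta=0$.

The sheaves $W\Omega^i$ have no $p$-torsion. Let $\delta\colon\HH^j(W\Omega^i/p)\to\HH^{j+1}(W\Omega^i)$ be the connecting map. Then $\Theta=\delta\Theta'$ for some $\Theta'\in\HH^1(\cB,W\OO/p)$, and $\Theta'$ maps to zero in $\HH^1(\cB,\OO)=0$. We pull $\Theta$ and $\Theta'$ back to $BU$.

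\emph{Step 2: the group $L=\HH^{b+2}(BG,W\Omega^a)$ is nonzero.} A homomorphism $\F_q\to\F_p$ defines a class in $\HH^1(B\Lambda,W\OO/p)$. A character of $\Lambda^\vee$ defines a $\mu_p$-torsor on $B\Lambda^\vee$, locally of the form $z^p=f$ with $f$ a unit, and the forms $\dd\log[f]$ glue to a class in $\HH^0(B\Lambda^\vee,W\Omega^1/p)$. The images of these classes span the Hodge cohomology of $B\Lambda$ and of $B\Lambda^\vee$ in total degree $1$.

Let $\eta\in\HH^b(BU,W\Omega^a/p)$ be a product of such classes, one from each of the last $a+b$ factors, and let $\eta_0$ be its image in $\HH^b(BU,\Omega^a)$. The reduction of $\delta$ modulo $p$ is a derivation, and $\Theta'$ vanishes in Hodge cohomology. Therefore
\[
\delta(\Theta'\eta)\in\HH^{b+2}(BU,W\Omega^a)\qquad\text{maps to}\qquad\alpha'\alpha''\eta_0\in\HH^{b+2}(BU,\Omega^a).
\]
The span of the classes $\alpha'\alpha''\eta_0$ contains the $\Gamma$-invariant line of type $(a,b+2)$. Since the order of $\Gamma$ is prime to $p$, averaging shows that $L=\HH^{b+2}(BU,W\Omega^a)^\Gamma$ surjects onto this line.

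\emph{Step 3: conclusion.} By Lemma~\ref{lem:connectivity}, applied to the cone of $W\to R\Gamma(BG,W\Omega^\bullet)$, the operator $V$ is injective on $L$, and $T^{a-1,b+2}(BG)=0$. If $T^{a,b+2}(BG)$ were also zero, then $L$ would be a finitely generated torsion $W$-module. Being $V$-adically separated, it would be killed by a power of $V$. This contradicts Step~2.
\end{proof}

\section{Asymmetric Mazur--Ogus varieties}\label{sec:MO}

In this section $\ell>2p$ is a prime. For a variety $Z$ with an action of $\mu_\ell$ and for $w\in\Z/\ell$, we write $Z^{(w)}=h^{1,0}_wx+h^{0,1}_wy$, where $h^{i,j}_w$ is the dimension of the weight $w$ part of $\HH^j(Z,\Omega^i)$. We start with a variant of the abelian varieties of \cite{Pe} in which only two weights are irregular.

\begin{lemma}\label{lem:abelian}
There is an abelian variety $A$ over $\F_p$ with an action of $\mu_\ell$ such that $A^{(1)}=2y$, $A^{(p)}=2x$, and $A^{(w)}=x+y$ for $w\neq1,p$.
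\end{lemma}

\begin{proof}
Let $E/\F_p$ be a supersingular elliptic curve, so that $\alpha_p\subset E$. Let $A_0$ be the scheme of all morphisms of schemes $\mu_\ell\to E$, with $\mu_\ell$ acting by translation of the argument. Over $k$ this is $E^\ell$ with the cyclic permutation action, so $A_0^{(w)}=x+y$ for all $w$. The map $z\mapsto(\xi\mapsto\xi z)$ embeds $\alpha_p$, with its scaling action, equivariantly into $A_0$. Put $A=A_0/\alpha_p$.

The complex $\HH^0(A,\Omega^1)\to\HH^0(A_0,\Omega^1)$ computes the co-Lie complex of $\alpha_p$. Its kernel is therefore $(z^p)/(z^{p+1})$, of weight $p$, and its cokernel is $k\,\dd z$, of weight $1$. This gives the stated values of $h_w^{1,0}(A)$. The sum $h_w^{1,0}+h_w^{0,1}$ is the rank of the weight $w$ part of $\HH^1_{\mathrm{crys}}$. It is invariant under equivariant isogeny, so it equals $2$.
\end{proof}

\begin{lemma}\label{lem:curves}
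There are curves $C_+$, $C_-$ and $C_c$ {\rm(}$c\geqslant1${\rm)} over $\F_p$, each with an action of $\mu_\ell$ with quotient $\PP^1$, such that
\[
C_+^{(1)}=C_+^{(p)}=x,\qquad C_-^{(1)}=C_-^{(p)}=y,\qquad C_c^{(p)}-C_c^{(1)}=c\,(y-x).
\]
\end{lemma}

\begin{proof}
Consider the smooth model of $z^\ell=\varphi(v)$, with $\mu_\ell$ scaling $z$. Let $n_1,\dots,n_m$ be the orders of the zeros and poles of $\varphi$ on $\PP^1_k$, assumed prime to $\ell$. For $w\neq0$, the weight $w$ summand of the direct image of $\OO$ is a line bundle of degree $-\sum_s\langle wn_s/\ell\rangle$, where $\langle\cdot\rangle$ is the fractional part. With Serre duality this gives
\[
h^{0,1}_w=\sum_s\langle wn_s/\ell\rangle-1,\qquad h_w^{1,0}=h^{0,1}_{-w}=m-2-h^{0,1}_w .
\]
Note that $2\langle\lambda\rangle+\langle-2\lambda\rangle$ equals $1$ for $0<\lambda<\frac12$, and equals $2$ for $\frac12<\lambda<1$.

For $C_+$ take $\varphi=v(v-1)$, with orders $1,1,-2$. Since $p<\ell/2$, it has the required property. Let $C_-$ be the same curve with the inverse action. For $C_c$ choose an integer $e$ with $\ell/2p<e<\ell/p$, and take $\varphi=f_1^{e}f_2^{-2e}$, where $f_1,f_2\in\F_p[v]$ are irreducible of degrees $2c$ and $c$. Then $h_1^{0,1}=c-1$ and $h_p^{0,1}=2c-1$.
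\end{proof}

\begin{theorem}\label{thm:MOblocks}
Let $a,b\in\N$ and $d=a+b+2$. There are Mazur--Ogus varieties $Y_{a,b}(c)$ over $\F_p$, for $c\in\N$, and Hodge $d$-equivalences $Y_{a,b}(c)\to Y_{a,b}(0)$ with
\[
\sigma_H=\sigma_W=(\text{a symmetric polynomial})-c\,x^ay^b(x-y)^2 .
\]
\end{theorem}

\begin{proof}
Let $C_0=\PP^1$ with the trivial action. The group $\Gamma=\ker(\mu_\ell^d\to\mu_\ell)$ acts factorwise on
\[
Z(c)=A\times C_c\times C_+^a\times C_-^b .
\]
By Serre's construction \cite{Se}, carried out over any perfect field in \cite[proof of Theorem~1.2]{ABM}, some linear action of $\Gamma$ on a projective space has a stable smooth complete intersection $\Sigma$ of dimension $d+1$ on which it is free. Put $Y_{a,b}(c)=(Z(c)\times\Sigma)/\Gamma$. These varieties are Mazur--Ogus by Section~\ref{sec:varieties}. For $c=0$ we take the identity map, so let $c\geqslant1$. The quotient map $C_c\to C_0$ induces a map $Y_{a,b}(c)\to Y_{a,b}(0)$.

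In total degrees $\leqslant d$, the Hodge cohomology of $\Sigma$ is that of projective space, with trivial action. The $\Gamma$-invariant Hodge cohomology of $Z(c)$ is the sum, over $w\in\Z/\ell$, of the tensor products of the weight $w$ parts of the $d$ factors. The summand $w=0$ is exactly the invariant Hodge cohomology of $Z(0)$. The other summands lie in total degrees $\geqslant d$. So our map is a Hodge $d$-equivalence, with
\[
\sigma_H=\sum_{w\neq0}A^{(w)}R^{(w)},\qquad R^{(w)}=C_c^{(w)}\bigl(C_+^{(w)}\bigr)^a\bigl(C_-^{(w)}\bigr)^b .
\]
By Lemma~\ref{lem:abelian} this equals $(x+y)\sum_{w\neq0}R^{(w)}+(x-y)(R^{(p)}-R^{(1)})$. The first term is symmetric, because Serre duality on the curves gives $R^{(-w)}=\overline{R^{(w)}}$. By Lemma~\ref{lem:curves} the second is $-c\,x^ay^b(x-y)^2$.
\end{proof}

\section{Varieties with prescribed Hodge--Witt numbers}\label{sec:proofs}

\subsection{One total degree}\label{sec:rows}

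\begin{proof}[Proof of Theorem~\ref{thm:row}]
We first prove necessity. For $m\geqslant2$, the polynomial
\[
(x^m+y^m)-xy\,(x^{m-2}+y^{m-2})=(x-y)(x^{m-1}-y^{m-1})
\]
lies in $(x-y)^2\,\N[x,y]$. Applying this repeatedly, we see that every symmetric homogeneous element of $\N[x,y]$ of degree $d$ lies in $\N e_d+(x-y)^2\,\N[x,y]$. This holds for $(M_X)_d$, and hence for $(\HW_X)_d$. If $d$ is even, evaluation at $x=y=1$ gives $g=b_d\geqslant1$.

Conversely, let $g$ and $t=\sum t_{ab}x^ay^b$ be given. Choose a Mazur--Ogus variety $Y$ such that $H_Y/(1-xy)$ has degree $d$ part $g\,e_d$. For odd $d$, take a curve of genus $g$. For even $d$, a point gives $g=1$, the line $\PP^1$ gives $g=2$, and $\PP^2$ and its iterated blow-ups at rational points give all larger values.

Let $G_{a,b}$ be a group as in Theorem~\ref{thm:blocks}(2), and put
\[
\cY=Y\times B\G_m\times\prod_{a+b=d-2}(BG_{a,b})^{t_{ab}}.
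\]
By Example~\ref{ex:BGm} and Proposition~\ref{prop:product}, applied to one factor at a time, $(\HW_\cY)_d=g\,e_d+(x-y)^2t$. Since $d<n$, the $n$-dimensional variety given by Proposition~\ref{prop:approx} has the same Hodge--Witt numbers in total degree $d$.
\end{proof}

\subsection{All degrees at once}\label{sec:diamonds}

The following lemma is an adaptation of the blow-up argument of \cite{PS}. We write $[e]=1+xy+\dots+(xy)^e$.

\begin{lemma}\label{lem:blowup}
Let $X$ be a variety of dimension $n\geqslant2$, let $N\geqslant 1$, and let $S\in\Z[x,y]$ be symmetric and $(n-2)$-self-dual. There is a sequence of blow-ups with smooth centres over $\F_p$ which adds one and the same symmetric polynomial, congruent to $xy\,S$ modulo $N$, to both $H_X$ and $\HW_X$.
\end{lemma}

\begin{proof}
The polynomials $S$ for which the assertion holds for every $X$ are closed under addition, and include all multiples of $N$. So they form a group.

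Fix $r$ and $s$ with $0\leqslant r\leqslant n-2$ and $0\leqslant s\leqslant e$, where $e=n-2-r$. Let $Z_r$ be as in Example~\ref{ex:CY}, and let $Z_0$ be a rational point of $\PP^1$. By the Lang--Weil estimates, $X$ has closed points of every large degree. Blow up one whose degree is $\equiv1\pmod N$. The exceptional divisor is a projective space over the residue field, and contains a chain $Z_r\subset\PP^{r+1}\subset\dots\subset\PP^{n-1}$. Next blow up $Z_r$. The chain provides a subbundle of rank $s+1$ of the normal bundle of $Z_r$, hence a $\PP^s$-bundle over $Z_r$ inside the new exceptional divisor. Finally blow up this $\PP^s$-bundle.

The geometric components of all three centres are Mazur--Ogus with symmetric Hodge numbers. Modulo $N$, their contributions do not depend on $X$, and the third contributes $xy\,H_{Z_r}[s][e-s]$. Comparing this sequence with its first two steps shows that our group contains $H_{Z_r}[s][e-s]$.

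For $1\leqslant s\leqslant e/2$ we have $[s][e-s]-[s-1][e-s+1]=(xy)^s[e-2s]$. So the group contains $H_{Z_r}f$ for every $e$-self-dual $f\in\Z[xy]$. Now let $S\neq0$ be given, and let $r$ be the largest value of $i-j$ among its terms. The terms with $i-j=r$ add up to $x^rf$ for such an $f$, and $S-H_{Z_r}f$ only has terms with $|i-j|<r$. We conclude by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
For a stack or variety $\cY$ put
\[
\Delta=\HW_\cY-P,\qquad \Delta'=(H_\cY-Q)-\Delta,
\]
and consider the following condition.
\begin{itemize}
\item[$(*_d)$] $\Delta_d$ is symmetric and its coefficient of $y^d$ is divisible by $N$. Moreover $\Delta'_d$ is symmetric and divisible by $N$, and it is zero if $P=Q$.
\end{itemize}
Condition $(*_0)$ always holds.

\emph{Step 1: degrees below $n$.} Start with
\[
\cY=B\G_m\times\prod_{a+b+2<n}Y_{a,b}(0)\times\prod_{0<d<n}(\PP^{d+1})^N .
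\]
For $d=1,\dots,n-1$ in turn, we make the three changes below. Each is a composite of Hodge $d$-equivalences. It therefore preserves $(*_{d'})$ for $d'<d$, and its effect in degree $d$ is given by Proposition~\ref{prop:product}.
\begin{enumerate}
\item[(a)] The polynomial $\Delta_d$ is balanced, by (R2) and Proposition~\ref{prop:approx}. By Lemma~\ref{lem:balanced} it is the sum of a symmetric polynomial and $(x-y)^2\sum t_{ab}x^ay^b$, with $t_{ab}\in\N$ and $a+b=d-2$. Replace the factors $Y_{a,b}(0)$ with $a+b=d-2$ by $Y_{a,b}(t_{ab})$. By Theorem~\ref{thm:MOblocks}, $\Delta_d$ becomes symmetric.
\item[(b)] Replace some of the $N$ factors $\PP^{d+1}$ by $Z_d$. By Example~\ref{ex:CY}, this keeps $\Delta_d$ symmetric, and we can make its coefficient of $y^d$ divisible by $N$.
\item[(c)] If $P\neq Q$, choose an integer $m$ so large that all coefficients of
\[
mN\sum_{i+j=d}x^iy^j-\Delta'_d=\sum_{i+j=d}r_{ij}x^iy^j
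\]
exceed $d$. For each $(i,j)$, multiply $\cY$ by the stack $BG$ of Theorem~\ref{thm:blocks}(1) with $r=r_{ij}$. This leaves $\Delta_d$ unchanged and turns $\Delta'_d$ into $mN\sum x^iy^j$.
\end{enumerate}
If $P=Q$, we never carry out (c). Then $\cY$ remains the product of $B\G_m$ with a Mazur--Ogus variety, and $\Delta'=0$ by Example~\ref{ex:BGm}. In both cases we reach a stack satisfying $(*_d)$ for all $d<n$. By Proposition~\ref{prop:approx}, some variety $Y$ of dimension $n+1$ satisfies the same conditions.

\emph{Step 2: the Euler characteristic.} Let $Y'$ be the blow-up of $Y$ at a closed point whose degree is congruent to $P(0,-1)$ modulo $N$. The exceptional divisor $D$ then has $\chi(\OO_D)\equiv P(0,-1)$. By the blow-up formula, $Y'$ still satisfies $(*_d)$ for $d<n$.

Let $L$ be ample on $Y'$. The function $(e,f)\mapsto\chi(Y',\OO(-eD)\otimes L^{-f})$ is an integer-valued polynomial. So its reduction modulo $N$ has some period $N'$ in both variables. Choose a multiple $f$ of $N'$ such that $\OO(D)\otimes L^f$ is very ample. Apply Lemma~\ref{lem:lefschetz} to this bundle with a large $e\equiv1\pmod{N'}$. We obtain an $n$-dimensional variety $X$ which satisfies $(*_d)$ for $d<n$, and for which
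\[
\chi(\OO_X)\equiv\chi(\OO_{Y'})-\chi(\OO_{Y'}(-D))=\chi(\OO_D)\equiv P(0,-1)\pmod N .
\]

\emph{Step 3: the remaining coefficients.} The polynomials $\Delta$ and $\Delta'$ of $X$ are $n$-self-dual and symmetric in degrees $<n$. Self-duality makes them symmetric in degrees $>n$, and also in degree $n$.

By self-duality, all coefficients of $\Delta'$ outside degree $n$ are divisible by $N$. By (R3) and Crew's formula, $\Delta'(x,-1)=0$. For each $i$ only one monomial $x^iy^j$ has degree $n$, so $N$ divides $\Delta'$. If $P=Q$, the same argument gives $\Delta'=0$.

By Crew's formula and Step~2, $\Delta(0,-1)\equiv0\pmod N$. Together with the conditions $(*_d)$, this shows that $N$ divides $\Delta(0,y)$. By symmetry and self-duality, $N$ divides the coefficient of $x^iy^j$ in $\Delta$ whenever $i$ or $j$ lies in $\{0,n\}$. For $n=1$ this covers all coefficients. For $n\geqslant2$ we get $\Delta\equiv-xy\,S\pmod N$, with $S$ symmetric and $(n-2)$-self-dual. The blow-ups of Lemma~\ref{lem:blowup} make $\Delta$ divisible by $N$, keep it symmetric, and do not change $\Delta'$.

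Now $\HW_X-P=\Delta$ and $H_X-Q=\Delta+\Delta'$ are symmetric and divisible by $N$. If $P=Q$, then $H_X-\HW_X=\Delta'=0$, so $X$ is Mazur--Ogus.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) We have $\HW_X-\overline{\HW_X}=(x-y)^2U$, where $U=T_X-\overline{T_X}$ is $(n-2)$-self-dual and $\overline U=-U$. Such a polynomial vanishes on $x=y$ and on $xy=1$. Hence $U=(x-y)(1-xy)S$, with $S$ symmetric and $(n-4)$-self-dual.

Conversely, given $S$, define $U$ by this formula and let $t$ be the sum of its terms with positive coefficient. Then $t$ is $(n-2)$-self-dual and $t-\overline t=U$. Apply Theorem~\ref{thm:diamond} to $P=Q=1+(xy)^n+(x-y)^2t$.

(2) By Theorem~\ref{thm:diamond}, a polynomial congruence modulo $N$ which holds for all varieties holds for every integral pair $(P,Q)$ satisfying (R1)--(R3). A polynomial with integer coefficients which vanishes for all varieties therefore vanishes at each such pair modulo every $N$, and so vanishes there. These pairs are Zariski dense in the affine space defined by (R1)--(R3).
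\end{proof}

\begin{remark}\label{rem:limits}
In the middle degree Hodge--Witt numbers are symmetric by (R1). So the description in Theorem~\ref{thm:row} fails for $d=n\geqslant3$.

Different degrees are not independent either. Suppose that $n\geqslant2$ and $b_1>0$. By hard Lefschetz and Poincar\'e duality, some product of two classes of degree $1$ in rational crystalline cohomology is nonzero. Its square is zero, so it is not a multiple of an ample class, and $b_2\geqslant2$. Hence no variety of dimension $n\geqslant3$ has $(\HW_X)_1=x+y$ and $(\HW_X)_2=xy$. Yet each of these two values occurs by Theorem~\ref{thm:row}, and together they are compatible with (R1)--(R3). In particular the congruences in Theorem~\ref{thm:diamond} cannot be replaced by equalities.
\end{remark}

\end{document}
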